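\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Div}{div}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\scal}[1]{\langle #1 \rangle}

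\begin{document}

\title{Sphericality of spaces of conics via pairs of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Perrin showed that the Hilbert scheme of conics on $G/P$, with $P$ maximal parabolic, is $G$-spherical exactly when the simple root defining $P$ is long. We give a short proof, uniform in the Dynkin type, by reducing the question to pairs of lines through a point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
All varieties and groups are defined over $\C$. The lines on a rational homogeneous space of Picard rank one form one or two orbits, described by Landsberg--Manivel \cite{LM}. Conics can degenerate, so their parameter space is more complicated. Kwon--Perrin \cite{KP} found that it is nevertheless spherical in most cases, and determined the exceptions. In this paper we derive their theorem from the simplest degeneration: a conic breaking into two lines.

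\subsection{Statement of main theorem}
Let $G$ be a simple group and let $P \subset G$ be the maximal parabolic subgroup attached to a simple root $\delta$. Let $\varpi$ be the corresponding fundamental weight and $V$ the irreducible representation of highest weight $\varpi$. We write $\Hilb_2(X)$ for the Hilbert scheme of subschemes of $X = G/P \subset \bP(V)$ whose Hilbert polynomial is $2t+1$. We assume that $G$ has rank at least two, since $\bP^1$ contains no conic. In simply laced types all roots count as long.

A variety acted on by a connected reductive group is \emph{spherical} if it is normal and a Borel subgroup has a dense orbit in it. We reprove both of the following results of \cite{KP}.

\begin{prop}\label{prop:smooth}
The scheme $\Hilb_2(X)$ is smooth and irreducible.
\end{prop}

\begin{thm}\label{thm:main}
The $G$-variety $\Hilb_2(X)$ is spherical if $\delta$ is long, and is not spherical if $\delta$ is short.
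\end{thm}

Before \cite{KP}, sphericality had been obtained by Corniani--Massarenti \cite{CM} for $\LG(2,4)$ and by Kwon \cite{Kwon} for adjoint varieties outside types $A$ and $C$. For the irreducibility of spaces of rational curves on $X$, see Thomsen \cite{Thomsen} and Kim--Pandharipande \cite{KimP}. The different compactifications of the space of conics are compared by Chung--Hong--Kiem \cite{CHK}. Our proof does not use the results of these papers, nor any statement from \cite{KP}.

\subsection{A consequence}
Let $o \in X$ be the point fixed by $P$, let $L$ be a Levi subgroup of $P$, and let $\cC$ be the variety of lines on $X$ through $o$. For $\delta$ long, $\cC$ is a hermitian symmetric space under $L$. The rank of $\Hilb_2(X)$ is computed type by type in \cite[Section 7]{KP}. Our proof gives a single formula for it.

\begin{cor}\label{cor:rank}
For $\delta$ long, the rank of the spherical variety $\Hilb_2(X)$ is one more than the rank of the hermitian symmetric space $\cC$.
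\end{cor}

\begin{example}
For $X = \Gr(p,n)$ with $2 \le p \le n-2$, we have $\cC = \bP^{p-1} \times \bP^{n-p-1}$, so $\Hilb_2(X)$ has rank $3$. For $X = E_8/P_8$, we have $\cC = E_7/P_7$, so the rank is $4$.
\end{example}

\subsection{Outline of the proof}
There are two proofs of Theorem \ref{thm:main} in \cite{KP}. The first studies a general conic, using curve neighborhoods, the quantum to classical principle and separate constructions for several families of $X$. The second computes the normal representation at a $B$-stable double line, diagram by diagram, and compares it with a table of spherical representations.

We work in between, on the locus $D$ of reducible conics. It has an open subset of $G \times^P (\cC \times \cC)$ as a double cover. The argument has three steps.
\begin{enumerate}
\item If $\delta$ is long, then $\cC \times \cC$ is $L$-spherical, so a Borel subgroup of $G$ has a dense orbit in $D$.
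\item In this case the center of $L$ fixes every conic with a node at $o$ and rescales the discriminant, which is a local equation of $D$. This supplies the one missing dimension.
\item If $\delta$ is short, then the tangent directions of the lines through $o$ span a reducible $L$-module. This forces infinitely many Borel orbits in $D$.
\end{enumerate}

The description of $\cC$ for $\delta$ long is known \cite{LM}, and so is the sphericality of the square of a hermitian symmetric space (see Littelmann \cite{Littelmann}); we include short proofs. The principle that sphericality can be tested on a normal bundle goes back to Panyushev \cite{Panyushev}, and \cite{KP} use it along closed orbits, following a suggestion of Brion. Parabolic induction from the symmetric space defined by a long coroot, and the use of $B$-stable double lines to prove irreducibility, also occur in \cite{KP}. What is new here is the reduction to $D$ together with steps (2) and (3), and the short proof of Proposition \ref{prop:smooth}.

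\setcounter{tocdepth}{1}
\tableofcontents

\section{Notations}\label{section:notations}

We may take $G$ simply connected. Choose a maximal torus and a Borel subgroup $T \subset B \subset P$ with $T \subset L$, and let $B^-$ be the opposite Borel subgroup. Then $B^-.o$ is open in $X$, and $B_L^- := B^- \cap P$ is a Borel subgroup of $L$. Write $\Delta$ for the set of simple roots, $W$ and $W_P$ for the Weyl groups of $G$ and $L$, and $(\ ,\ )$ for a $W$-invariant scalar product. For a root $\alpha$, let $n(\alpha)$ be its coefficient on $\delta$, so that
\[
2(\alpha,\varpi) = n(\alpha)(\delta,\delta).
\]
The roots of $L$ are those with $n(\alpha) = 0$. Recall that $|\scal{\gamma^\vee,\alpha}| \le 1$ if $\gamma$ is a long root and $\alpha \neq \pm\gamma$ is a root.

Let $v \in V$ be a highest weight vector, so $o = [v]$. A line through $o$ is determined by its tangent direction. We thus view $\cC$ as a $P$-stable closed subvariety of $\bP(T_oX)$, where
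\[
T_oX = \fg/\fp \simeq \bigoplus_{n(\alpha) > 0} \fg_{-\alpha}.
\]

Apart from basic structure theory, the proofs of Proposition \ref{prop:smooth} and Theorem \ref{thm:main} rely on the following classical results.

\begin{fact}\label{fact:groups}
Let $H$ be a connected linear algebraic group.
\begin{enumerate}
\item \textup{(Rosenlicht \cite{Rosenlicht})} An irreducible $H$-variety has a dense orbit if and only if all its $H$-invariant rational functions are constant.
\item \textup{(Vust \cite{Vust})} If $H$ is reductive and $\sigma$ is an involution of $H$, then $H/(H^\sigma)^\circ$ is $H$-spherical.
\item \textup{(Brion \cite{Brion}, Vinberg \cite{Vinberg})} If $H$ is reductive, then a Borel subgroup has finitely many orbits in any $H$-spherical variety.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:hilb}
\leavevmode
\begin{enumerate}
\item The Hilbert scheme of $\bP(V)$ for the polynomial $2t+1$ is the $\bP^5$-bundle over $\Gr(3,V)$ parametrising a plane together with a nonzero quadratic equation on it, up to scalar \textup{(cf.\ \cite[Lemma 2.1.1]{KPS} and \cite[\S 9.7]{EH})}.
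\item If $C \subset X$ is a local complete intersection with $H^1(C,N_{C/X}) = 0$, then the Hilbert scheme of $X$ is smooth at $C$ \textup{(see \cite[I.2.8 and I.2.14]{Kollar})}.
\end{enumerate}
\end{fact}

A conic is \emph{smooth}, \emph{reducible} or a \emph{double line} according as its equation has rank $3$, $2$ or $1$. We denote by $D \subset \Hilb_2(X)$ the locus of reducible conics.

\section{Lines through a point}\label{section:lines}

For a root $\gamma$ with $n(\gamma) > 0$, let $\ell_\gamma = \bP(\C v \oplus \fg_{-\gamma}v)$ be the line of $\bP(V)$ through $o$ with tangent direction $\fg_{-\gamma}$.

\begin{lemma}\label{lemma:T-lines}
The line $\ell_\gamma$ lies on $X$ if and only if $(\gamma,\gamma) = n(\gamma)(\delta,\delta)$.
\end{lemma}

\begin{proof}
The condition reads $(\gamma,\gamma) = 2(\gamma,\varpi)$. If $\ell_\gamma \subset X$, then $\fg_{-\gamma}v$ is a $T$-fixed point of $X$. Its weight $\varpi - \gamma$ lies in $W\varpi$, so it has the same length as $\varpi$, which gives the condition. Conversely, if $\scal{\gamma^\vee,\varpi} = 1$, then $v$ generates a two-dimensional representation of the group $\SL_2$ attached to $\gamma$, and $\ell_\gamma$ is the orbit of $o$ under this group.
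\end{proof}

In particular, if $\alpha \in \Delta$ is adjacent to $\delta$, then $\ell_\delta$ and $\ell_{s_\alpha(\delta)}$ are distinct points of $\cC$. Hence $D$ is not empty. The line $\ell_\delta$ is the closure of $Bs_\delta.o$, the only Bruhat cell of dimension one. It is therefore the only $B$-stable irreducible curve in $X$.

\subsection{The case of long roots}

We recall how parabolic induction works.

\begin{lemma}\label{lemma:induction}
Let $H$ be a connected reductive group, $Q \subset H$ a parabolic subgroup with Levi subgroup $M$, and $Y$ a smooth quasi-projective $Q$-variety. Then $H \times^Q Y$ is $H$-spherical if and only if $Y$ is $M$-spherical.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of the parabolic subgroup opposite to $Q$ and containing $M$, and let $B_M$ be a Borel subgroup of $M$. Then $UB_M$ is a Borel subgroup of $H$. It preserves the dense open subset $U \times Y$ of $H \times^Q Y$, and its orbits there are the sets $U \times B_M.y$.
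\end{proof}

\begin{prop}\label{prop:long}
Assume that $\delta$ is long.
\begin{enumerate}
\item We have $\cC = L.\ell_\delta$.
\item The variety $\cC \times \cC$ is $L$-spherical.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\ell \in \cC$ and pick $y \in \ell \setminus \{o\}$. By the Bruhat decomposition, after translating by $B$ we may assume that $y$ is $T$-fixed. Then $\ell$ is $T$-stable, so $\ell = \ell_\gamma$ for some $\gamma$. Translating by $W_P$, we may also assume that $(\gamma,\beta) \le 0$ for all $\beta \in \Delta \setminus \{\delta\}$. Since $\delta$ is long, Lemma \ref{lemma:T-lines} gives $n(\gamma) = 1$ and $(\gamma,\gamma) = (\delta,\delta)$. Expanding $\gamma$ in simple roots, we get $(\gamma,\gamma) \le (\gamma,\delta)$, and so $\gamma = \delta$. Thus $\cC = P.\ell_\delta$. This equals $L.\ell_\delta$, because $P = LB$ and $\ell_\delta$ is $B$-stable.

(2) The group $Q = \Stab_L(\ell_\delta)$ contains $B \cap L$, so it is parabolic in $L$. A root $\alpha$ of $L$ is a root of $Q$ if and only if $\alpha - \delta$ is not a root. As $\delta$ is long, this means $\scal{\delta^\vee,\alpha} \le 0$. The roots of the Levi subgroup $M \supset T$ of $Q$ are thus the roots of $L$ orthogonal to $\delta$. Since $\scal{\delta^\vee,\alpha} \in \{-1,0,1\}$ for all roots $\alpha$ of $L$, the group $M$ is the identity component of the centraliser of $\delta^\vee(-1)$ in $L$. By Fact \ref{fact:groups}(2), $L/M$ is $L$-spherical.

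Let $Q^- \subset L$ be the opposite parabolic subgroup with $Q^- \cap Q = M$. Then $L/M$ is an open orbit in $L/Q^- \times L/Q \simeq L \times^{Q^-} \cC$, so $\cC$ is $M$-spherical by Lemma \ref{lemma:induction}. By the same lemma, $\cC \times \cC \simeq L \times^Q \cC$ is $L$-spherical.
\end{proof}

\subsection{The case of short roots}

\begin{prop}\label{prop:short}
Assume that $\delta$ is short. Then $B_L^-$ has infinitely many orbits on pairs of distinct points of $\cC$.
\end{prop}

\begin{proof}
We first find a line $\ell_\gamma \subset X$ with $n(\gamma) \ge 2$. Among the long roots $\gamma$ with $n(\gamma) > 0$, which include the highest root, choose one of minimal height. It is not simple, since $\delta$ is short. Pick $\beta \in \Delta$ with $(\gamma,\beta) > 0$. Then $s_\beta(\gamma)$ is a positive long root of smaller height, so $n(s_\beta(\gamma)) = 0$. This forces $\beta = \delta$. As $\scal{\gamma^\vee,\delta} = 1$, we get
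\[
n(\gamma) = \scal{\delta^\vee,\gamma} = (\gamma,\gamma)/(\delta,\delta) \ge 2,
\]
and $\ell_\gamma \in \cC$ by Lemma \ref{lemma:T-lines}.

Set $Y = P.\ell_\gamma \subset \cC$ and let $E \subset \fg/\fp$ be its linear span. This is a $P$-submodule, hence a sum of root spaces $\fg_{-\alpha}$. Grouping them by the value $k = n(\alpha)$ gives a decomposition $E = \bigoplus_{k \ge 1} E_k$ into $L$-modules, with $E_{n(\gamma)} \neq 0$. We also have $E_1 \neq 0$. Indeed, let $\alpha$ have minimal height with $\fg_{-\alpha} \subset E$. If $n(\alpha) \ge 2$, then $\alpha - \beta$ is a root for some $\beta \in \Delta$, and $n(\alpha - \beta) \ge 1$. Then $E$ contains $[\fg_\beta,\fg_{-\alpha}] = \fg_{-(\alpha-\beta)}$, contradicting minimality.

The duals of $E_1$ and $E_{n(\gamma)}$ each contain an eigenvector of $B_L^-$. This gives two linearly independent eigenvectors $\varphi,\psi \in E^*$. Since $Y$ is irreducible and spans $E$, the ratio $f = \varphi/\psi$ is a nonconstant rational function on $Y$, and $B_L^-$ multiplies it by a character. Therefore
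\[
(y_1,y_2) \mapsto f(y_1)/f(y_2)
\]
is a nonconstant $B_L^-$-invariant rational function on $Y \times Y$. So $B_L^-$ has no dense orbit in $Y \times Y$, and has infinitely many orbits outside the diagonal.
\end{proof}

\section{Local structure of Hilbert schemes of conics}\label{section:local}

\subsection{Smoothness and irreducibility}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $C \subset X$ be any conic and let $\Pi$ be its plane. For a smooth subvariety $Y \subset \bP := \bP(V)$ containing $C$, we have a commutative diagram with exact rows
\[
\xymatrix@R=1.5em{
0 \ar[r] & T_Y|_C \ar[r] \ar[d]^{d_Y} & T_{\bP}|_C \ar[r] \ar[d]^{d_{\bP}} & N_{Y/\bP}|_C \ar[r] \ar@{=}[d] & 0 \\
0 \ar[r] & N_{C/Y} \ar[r] & N_{C/\bP} \ar[r] & N_{Y/\bP}|_C. &
}
\]
By the snake lemma, $\Coker(d_Y) \simeq \Coker(d_{\bP})$ does not depend on $Y$; it is the usual sheaf $T^1_C$ of deformation theory. Taking $Y = X$ and $Y = \Pi$, we see that $\Coker(d_X)$ is a quotient of $N_{C/\Pi} = \cO_C(2)$, so it is globally generated. The image of $d_X$ is also globally generated, because $X$ is homogeneous. Since $C$ is a curve with $H^1(C,\cO_C) = 0$, every globally generated coherent sheaf on $C$ has vanishing $H^1$. Hence $H^1(C,N_{C/X}) = 0$. A plane curve is a local complete intersection, so $\Hilb_2(X)$ is smooth by Fact \ref{fact:hilb}(2).

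It remains to prove connectedness. By the Borel fixed point theorem, every connected component contains a $B$-stable conic. The irreducible components of such a conic are $B$-stable, so it is a double line supported on $\ell_\delta$. It thus suffices to show that the double lines on $X$ with this support form a connected set.

Write $\ell_\delta = \bP(A)$. For $w \in V \setminus A$, the double line in the plane $\bP(A \oplus \C w)$ is given by $s^2 = 0$, where points are written $x + sw$ with $x \in A$. For a homogeneous polynomial $\varphi$ vanishing on $X$, we have $\varphi(x+sw) \equiv s\, d_x\varphi(w)$ modulo $s^2$. So this double line lies on $X$ if and only if $d_x\varphi(w) = 0$ for all such $\varphi$ and all $x \in A$. These conditions are linear in $w$. The double lines in question are therefore parametrised by a linear subspace of $\bP(V/A)$, which is connected.
\end{proof}

\subsection{Orbits of codimension one}

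The next lemma lets us pass from $D$ to the whole Hilbert scheme.

\begin{lemma}\label{lemma:divisor}
Let $H$ be a connected linear algebraic group acting on a smooth irreducible variety $Z$. Let $z \in Z$ and let $\lambda : \bG_m \to H$ be a one-parameter subgroup fixing $z$. Suppose that $h \in \C(Z)$ is regular at $z$ and satisfies:
\begin{enumerate}
\item in a neighborhood of $z$, the zero set of $h$ coincides with $H.z$;
\item $h(\lambda(t)x) = t^k h(x)$ for some integer $k \neq 0$.
\end{enumerate}
Then $H$ has a dense orbit in $Z$.
\end{lemma}

\begin{proof}
If $h = 0$, then $H.z$ is dense. Otherwise $\overline{H.z}$ is a prime divisor, and is the only component of $\Div(h)$ through $z$. Let $a > 0$ be its multiplicity.

Let $f \neq 0$ be an $H$-invariant rational function and let $b$ be its order along $\overline{H.z}$. The components of $\Div(f)$ are $H$-stable, so no component other than $\overline{H.z}$ can pass through $z$. Thus $u = f^a h^{-b}$ is a unit at $z$. Evaluating $u(\lambda(t)x) = t^{-kb}u(x)$ at $x = z$ gives $b = 0$. Hence every nonzero invariant rational function is a unit at $z$. The invariant function $f - f(z)$ vanishes at $z$, so it is zero. We conclude by Fact \ref{fact:groups}(1).
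\end{proof}

\section{Reducible conics}\label{section:proof}

We now prove Theorem \ref{thm:main} and Corollary \ref{cor:rank}.

\subsection{The case of long roots}\label{subsection:long}

Assume that $\delta$ is long. Let $\widetilde D \subset G \times^P (\cC \times \cC)$ be the nonempty open subset where the two lines are distinct. Taking their union defines a surjective two-to-one $G$-morphism $\widetilde D \to D$. By Proposition \ref{prop:long} and Lemma \ref{lemma:induction}, $B^-$ has a dense orbit in $\widetilde D$. This orbit maps onto the dense orbit $B^-.o \subset X$, so it meets the fiber over $o$. We obtain distinct lines $\ell_1,\ell_2 \in \cC$ such that the orbit $B^-.C$ of the conic $C = \ell_1 \cup \ell_2$ is dense, hence open, in $D$.

Choose a one-parameter subgroup $\lambda$ of the center of $L$ acting on $\fg_{-\delta}$ by $t^m$ with $m \neq 0$. Its image lies in $T \subset B^-$. By Proposition \ref{prop:long}(1), the line $\ell_i$ is spanned by $v$ and a vector $v_i = \xi_i v$ with $\xi_i \in L.\fg_{-\delta}$. Since $\lambda$ is central in $L$, it acts on both $\xi_i$ by $t^m$. In the coordinates on the plane $\Pi$ of $C$ given by $(v,v_1,v_2)$, we therefore have
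\[
C = \{x_1x_2 = 0\} \quad\text{and}\quad \lambda(t)[x_0:x_1:x_2] = [t^{-m}x_0:x_1:x_2].
\]
In particular $\lambda$ fixes $C$.

Fix a $\lambda$-equivariant linear projection of $V$ onto $\scal{v,v_1,v_2}$. For a conic $C'$ near $C$, it maps the plane of $C'$ isomorphically onto $\Pi$. The image of $C'$ has a unique equation $q_{C'}$ in which $x_1x_2$ has coefficient $1$. By Fact \ref{fact:hilb}(1), the discriminant
\[
h(C') = \det(q_{C'})
\]
is a rational function on $\Hilb_2(X)$, regular at $C$. It vanishes exactly on singular conics. Double lines form a closed set not containing $C$, and $B^-.C$ is open in $D$, so near $C$ the zero set of $h$ is $B^-.C$. Moreover
\[
q_{\lambda(t)C'}(x_0,x_1,x_2) = q_{C'}(t^m x_0,x_1,x_2), \quad\text{so}\quad h(\lambda(t)C') = t^{2m}h(C').
\]
By Proposition \ref{prop:smooth} and Lemma \ref{lemma:divisor}, $B^-$ has a dense orbit in the smooth variety $\Hilb_2(X)$, which is thus $G$-spherical.

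\subsection{The case of short roots}

Assume that $\delta$ is short. If an element of $B^-$ carries a reducible conic with node $o$ to another such conic, then it fixes $o$ and lies in $B_L^-$. By Proposition \ref{prop:short}, these conics therefore meet infinitely many $B^-$-orbits of $\Hilb_2(X)$. By Fact \ref{fact:groups}(3), $\Hilb_2(X)$ is not $G$-spherical. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The rank}

The rank $\rank_H(Z)$ of an $H$-spherical variety $Z$ is the rank of the lattice of weights of Borel eigenfunctions in $\C(Z)$. With $M$ as in the proof of Proposition \ref{prop:long}, the rank of the hermitian symmetric space $\cC$ is that of its complexification $L/M$, namely $\rank_L(L/M)$.

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Lines on $X$ are free, and a tree of free rational curves can be smoothed \cite[II.7.6]{Kollar}. So the function $h$ of Subsection \ref{subsection:long} is not zero, and $D$ has codimension one. In a spherical variety of rank $r$, a $G$-orbit of codimension one has rank $r-1$ (see \cite{Knop,GH}). The double cover $\widetilde D \to D$ preserves the rank, as one sees by taking norms of eigenfunctions. Finally, in Lemma \ref{lemma:induction} the $UB_M$-eigenfunctions on $U \times Y$ are the $B_M$-eigenfunctions on $Y$, so parabolic induction preserves the rank. Hence
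\[
\rank_G(\Hilb_2(X)) - 1 = \rank_G(\widetilde D) = \rank_L(\cC \times \cC) = \rank_M(\cC) = \rank_L(L/M). \qedhere
\]
\end{proof}

\end{document}
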